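\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Un}{\mathrm U(n)}
\newcommand{\SUn}{\mathrm{SU}(n)}
\newcommand{\T}{\mathbb T}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\title{Gradient flows and interior maxima of $C$-numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A60, 37C10, 68Q17, 81Q93}
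\keywords{$C$-numerical range, gradient flow, local maximum, normal matrix}

\begin{document}
\begin{abstract}
We disprove the conjecture that the gradient flows used to compute a
$C$-numerical range generically have no local maxima in the interior of
the range. Such maxima are absent in orders one and two, and they occur
on an open set of pairs $(C,A)$ in every order $n\ge3$.
For almost every $C$ there is an open set of matrices $A$ for which
each flow, started at a random unitary matrix, ends in the interior with
probability at least $1-q^{\lfloor n/3\rfloor}$, where $q<1$ is absolute.
A normal $C$ of order $n\ge4$ admits interior maxima exactly when its
eigenvalues are not collinear. For two normal matrices, every nonzero
local maximum of the modulus occurs at a commuting pair, and it can be
interior exactly when $n\ge4$.
For matrices of trace zero, the least possible ratio of a locally maximal
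modulus to the radius of a centered disc in the range has order $1/n$.
Interior maxima also occur when the range is a disc, and finding even one
boundary point of such a range is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}

The $C$-numerical range of a complex matrix $A$ of order $n$ is the set
$W(C,A)$ of values of
\[
 f(U)=\tr(C^*UAU^*),\qquad U\in\Un.
\]
The largest modulus in this set is the $C$-numerical radius.
The range is convex when $C$ is Hermitian, by Westwick~\cite{W}.
Cheung and Tsing~\cite{CT} proved that it is always star-shaped about
$\tr C^*\tr A/n$.

In coherent spectroscopy, $f(U)$ is the amplitude transferred from $A$ to
$C$ by the evolution $U$. Glaser et al.~\cite{G} proposed to maximize it
by following the gradient flows of
\[
 F_1(U)=\re f(U),\qquad F_2(U)=|f(U)|^2.
\]
These flows and their discretizations were analyzed by Helmke, H\"uper,
Moore, and Schulte-Herbr\"uggen~\cite{HHMS}. For Hermitian matrices, the
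first is the flow of Brockett~\cite{B}, whose local maxima are all global.
For other matrices a local maximum need not be global, and its value may
be a second peak on the boundary of the range.

Call a local maximum point $U$ of $F_1$ or $F_2$ an \emph{interior maximum}
if $f(U)$ is an interior point of $W(C,A)\subseteq\mathbb C$.
Schulte-Herbr\"uggen, Dirr, Helmke, and Glaser~\cite[Outlook]{SDHG} record
the conjecture that, in generic cases, the flows always converge to points
with
\[
 f(U)\in\partial W(C,A),
\]
and that there are no interior maxima. We test this conjecture in each
fixed order. We use a weak reading of the word generic, requiring only a
dense set of pairs $(C,A)$.

Dirr, Helmke, Kleinsteuber, and Schulte-Herbr\"uggen~\cite{DHKS} ask, for
general compact subgroups of $\Un$, for conditions which guarantee
convergence to the radius or at least to the boundary. For the full
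unitary group, we consider which normal matrices $C$ exclude interior
maxima, and how close to the center of the range a maximum can lie.

The operators arising in spectroscopy are often block shifts, whose
ranges are discs centered at zero; see Li and Tsing~\cite{LT}.
In that case every boundary point determines the radius. We ask whether
circular symmetry restores the conjecture, and whether any efficient
method can reach the boundary. We make no assertion about the particular
spin systems treated in \cite{G}.

\section{Orders and matrices with interior maxima}\label{sec:results}

Put $\ip XY=\tr(X^*Y)$, and let $\norm X$ be the corresponding norm.
Gradients are taken in the metric induced on $\Un$.
Every trajectory of $\dot U=\nabla F_j(U)$ converges, since $F_j$ is real
analytic on a compact manifold~\cite{L}. We write $\T^n$ for the group of
diagonal unitary matrices and $E_{jk}$ for the matrix units. The
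decomposition $C=C_1+iC_2$ always has $C_1,C_2$ Hermitian.

\begin{theorem}\label{thm:main}
For each fixed order $n$ and each $j\in\{1,2\}$, the following conditions
are equivalent:
\begin{enumerate}
\item $F_j$ has no interior maximum for any pair $(C,A)$;
\item $F_j$ has no interior maximum for a dense set of pairs $(C,A)$;
\item $n\le2$.
\end{enumerate}
\end{theorem}

Let $\mathcal G_n$ consist of the matrices $C$ such that $\tr C\ne0$, the
eigenvalues of $C_1$ are distinct, and no off-diagonal entry of $C_2$
vanishes in an orthonormal eigenbasis of $C_1$. This set is open, and its
complement has Lebesgue measure zero.

\begin{theorem}\label{thm:generic}
There is an absolute constant $q\in(0,1)$ with the following property.
For every $n\ge3$ and $C\in\mathcal G_n$ there is a matrix $A$ such that,
for all pairs in a neighborhood of $(C,A)$ and for $j=1,2$,
\begin{enumerate}
\item $F_j$ has an interior maximum;
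\item the trajectory of $\nabla F_j$ from a Haar-distributed initial point
has a limit $U$ with $f(U)$ in the interior of the range, with probability
at least $1-q^{\lfloor n/3\rfloor}$.
\end{enumerate}
\end{theorem}

No normal matrix of order $n\ge3$ belongs to $\mathcal G_n$.
The next two theorems treat normal matrices.

\begin{theorem}\label{thm:normalC}
Let $C$ be normal of order $n\ge4$. The following conditions are
equivalent:
\begin{enumerate}
\item neither $F_1$ nor $F_2$ has an interior maximum for any $A$;
\item $F_1$ has no interior maximum for a dense set of matrices $A$;
\item the eigenvalues of $C$ are collinear.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pairs}
Let $C$ and $A$ be normal, and let $U$ be a local maximum point of $F_2$
with $z=f(U)\ne0$. Then $C$ commutes with $UAU^*$. Their eigenvalues
$c_j,b_j$ in a common orthonormal eigenbasis satisfy
\begin{equation}\label{eq:monotone}
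 \re\bigl(\bar z(\bar c_j-\bar c_k)(b_j-b_k)\bigr)\ge0
 \qquad(1\le j,k\le n).
\end{equation}
Some normal pair of order $n$ has an interior maximum of $F_2$ if and only
if $n\ge4$.
\end{theorem}

Adding scalar matrices to $C$ and $A$ adds a constant to $f$.
For matrices of trace zero, the center of the range is zero.

\begin{theorem}\label{thm:depth}
Let $\tr C=\tr A=0$, and suppose that $W(C,A)$ contains the disc
$|z|\le\rho$. Every local maximum point $U$ of $F_2$ satisfies
\[
 |f(U)|\ge\frac{\rho}{2n}.
\]
For every $n\ge20$, there is such a normal pair with $\rho=1/2$ and a
local maximum point of $F_2$ satisfying $|f(U)|\le10\rho/n$.
\end{theorem}

\begin{theorem}\label{thm:disc}
Consider the pairs for which $C^3=A^3=0$ and $W(C,A)$ is a disc centered
at zero. There is such a pair of order nine for which $F_1$ and $F_2$ have
a common interior maximum. For such pairs with integer entries, it is
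NP-hard to find a point within distance one of $\partial W(C,A)$, and
NP-hard to approximate the $C$-numerical radius within one. This remains
true when the entries are bounded by a fixed polynomial in the order.
\end{theorem}

Fix $U$ and write $B=UAU^*=B_1+iB_2$. Then
\begin{equation}\label{eq:parts}
 \re f(U)=\tr(C_1B_1+C_2B_2),\qquad
 \im f(U)=\tr(C_1B_2-C_2B_1).
\end{equation}
For skew-Hermitian $X$, expansion of the exponential gives
\begin{equation}\label{eq:variation}
 F_1(e^{tX}U)=F_1(U)+t\ip{X}{[C_1,B_1]+[C_2,B_2]}
 -\frac{t^2}2\ip X{\mathcal LX}+O(t^3),
\end{equation}
where
\[
 \mathcal LX=[C_1,[B_1,X]]+[C_2,[B_2,X]].
\]
At a local maximum of $F_1$ we therefore have
\begin{equation}\label{eq:critical}
 [C_1,B_1]+[C_2,B_2]=0,\qquad \mathcal L\succeq0.
\end{equation}
Indeed, the first equation and the Jacobi identity make $\mathcal L$
self-adjoint. It preserves the skew-Hermitian matrices and is positive
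semidefinite on them, hence on all complex matrices.

If $U$ is a local maximum point of $F_2$ and $z=f(U)\ne0$, then it is a
local maximum point of $\re(\bar zf)$. This is the function $F_1$ for the
pair $(C,\bar zA)$. If $z=0$, analyticity gives $f\equiv0$, and the range
has no interior.

For $C=\diag(c_j)$ and $A=\diag(a_j)$, put
\[
 z_\sigma=\sum_j\bar c_ja_{\sigma(j)},\qquad
 \tau_{jk}=(\bar c_j-\bar c_k)(a_j-a_k).
\]
As in Hoffman and Wielandt~\cite{HW}, Birkhoff's theorem gives
\begin{equation}\label{eq:birkhoff}
 f(U)=\sum_{j,k}\bar c_ja_k|u_{jk}|^2\in\conv\{z_\sigma:\sigma\in S_n\}.
\end{equation}
For skew-Hermitian $X$ we also have
\begin{equation}\label{eq:diagonal}
 f(e^X)=f(I)-\sum_{j<k}\tau_{jk}|x_{jk}|^2+O(\norm X^3).
\end{equation}

\begin{proposition}\label{prop:low}
If $n\le2$, or if $C$ is normal with collinear eigenvalues, then every
local maximum of $F_1$ is global. In these cases neither $F_1$ nor $F_2$
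has an interior maximum.
\end{proposition}

\begin{proof}
For $n\le2$, the function $t\mapsto F_1(e^{tX}U)$ has the form
$\alpha+\beta\cos\omega t+\gamma\sin\omega t$. Its local maxima are
global, and every unitary matrix is of the form $e^XU$.

The second case is the classical one~\cite{B}. Write $C=\alpha H+\beta I$
with $H$ Hermitian. Up to a constant, $F_1(U)=\tr(HUA'U^*)$, where $A'$ is
the Hermitian part of $\bar\alpha A$. At a local maximum, $H$ and $UA'U^*$
commute by \eqref{eq:critical}, and their eigenvalues are similarly ordered
by \eqref{eq:diagonal}. The rearrangement inequality and
\eqref{eq:birkhoff} show that the maximum is global.

A global maximum of $F_1$ has its value on a supporting line of the range.
The assertion for $F_2$ follows on replacing $A$ by $\bar zA$.
\end{proof}

\section{An integer pair of order four}\label{sec:integer}

\begin{lemma}\label{lem:loop}
Let $h:\Un\to\mathbb C$ be continuous, and let $\Lambda$ be a loop in
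$\SUn$. Every point about which $h\circ\Lambda$ has nonzero winding number
is an interior point of $h(\Un)$.

If $C$ and $A$ are diagonal and consecutive terms of
$\sigma_0,\ldots,\sigma_r=\sigma_0$ differ by a transposition, then the
closed polygon $z_{\sigma_0},\ldots,z_{\sigma_r}$ is traced by
$f\circ\Lambda$ for some loop $\Lambda$ in $\SUn$.
\end{lemma}

\begin{proof}
Since $\SUn$ is simply connected, $h\circ\Lambda$ has winding number zero
about each value omitted by $h$. The points of nonzero winding number form
an open set. This proves the first assertion.

The monomial matrices in $\SUn$ with a given pattern form a path-connected
set, on which $f$ is constant. A plane rotation joins two patterns which
differ by a transposition. By \eqref{eq:birkhoff}, its image under $f$ is
the corresponding segment.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $C$ and $A$ be diagonal, with $\re\tau_{jk}>0$ whenever $c_j\ne c_k$.
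Then $I$ is a local maximum point of $F_1$, and also of $F_2$ if $f(I)>0$.
If a polygon from Lemma~\ref{lem:loop} has nonzero winding number about
$f(I)$, then the same functions have interior maxima for all pairs in a
neighborhood of $(C,A)$.
\end{lemma}

\begin{proof}
Let $Z$ be the unitary centralizer of $C$. A tubular neighborhood of $Z$
has coordinates $Ve^X$, where $V\in Z$ and $X$ is skew-Hermitian with
$x_{jk}=0$ whenever $c_j=c_k$. We have $f(Ve^X)=f(e^X)$.
Thus \eqref{eq:diagonal} gives
\[
 F_1(Ve^X)\le F_1(I)-c\norm X^2
\]
for some $c>0$ and all small $X$. If $f(I)>0$, the same estimate holds for
$F_2$, because
\[
 F_2(Ve^X)-F_2(I)=2f(I)\bigl(F_1(Ve^X)-F_1(I)\bigr)+O(\norm X^4).
\]

Let $\mathcal K=\{Ve^X:\norm X\le r\}$. For small $r>0$, the polygon has
nonzero winding number about every point of $f(\mathcal K)$, and the
function under consideration is smaller on $\partial\mathcal K$ than at
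$I$. With the loop in $\SUn$ held fixed, both properties persist under a
small change of the pair. The maximum over $\mathcal K$ is then a local
maximum, and it is interior by Lemma~\ref{lem:loop}.
\end{proof}

\begin{proposition}\label{prop:integer}
For
\[
 C=\diag(1+5i,\ 1-5i,\ -4,\ 2),\qquad
 A=\diag(-1+2i,\ 2+i,\ 0,\ 53-9i),
\]
the identity is an interior maximum of both $F_1$ and $F_2$.
\end{proposition}

\begin{proof}
We have $f(I)=112$. In the order $12,13,14,23,24,34$, the numbers
$\re\tau_{jk}$ are
\[
 10,\quad5,\quad109,\quad5,\quad1,\quad318.
\]
Lemma~\ref{lem:trap} shows that $I$ is a local maximum point of both
functions. With permutations in one-line notation, direct evaluation gives
\[
\begin{array}{c|cccc}
 \sigma&2314&2413&4213&4312\\\hline
 z_\sigma&117-35i&109+239i&9-271i&16-280i
\end{array}.
\]
Cyclically consecutive permutations differ by a transposition.
The polygon crosses the real axis exactly twice, once in $(115,116)$ and
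once in $(62,63)$. Its winding number about $112$ is one, so
Lemma~\ref{lem:loop} applies.
\end{proof}

Here $\tr C=0$, so $A$ can be replaced by its traceless part without
changing $f$.

\begin{proof}[Proof of Theorem~\ref{thm:normalC}]
Proposition~\ref{prop:low} shows that the third condition implies the
first, and the first implies the second. Suppose that $C=\diag(c_j)$ has
noncollinear eigenvalues.

We can order them so that $c_1,c_2,c_3$ are noncollinear and $c_n$ is a
vertex of the convex hull. This is clear if the hull has at least four
vertices. If it is a triangle, choose an index for each vertex and a fourth
index. The fourth eigenvalue has a positive barycentric coordinate at some
vertex. Take that vertex as $c_n$, and the other three chosen eigenvalues
as $c_1,c_2,c_3$.

Put $a_j=e^{i\theta}c_j$ for $j<n$. For a cycle $\sigma$ on $\{1,2,3\}$,
\[
 z_\sigma-f(I)=e^{i\theta}\sum_{j=1}^3\bar c_j(c_{\sigma(j)}-c_j).
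\]
The imaginary part of the sum is twice the signed area of the triangle.
Choose the orientation which makes it negative, and fix
$0<\theta<\pi/2$ so close to $\pi/2$ that $\re(z_\sigma-f(I))>0$.
For $j,k<n$ we have $\re\tau_{jk}=|c_j-c_k|^2\cos\theta$.

The vectors $\bar c_l-\bar c_n$ generate a cone whose opening angle lies
in $(0,\pi)$. There is therefore a number $\xi$ of modulus one such that
all nonzero vectors
\[
 w_l=\xi(\bar c_l-\bar c_n)
\]
have negative real part, and $f(I)-z_\sigma$ is interior to the cone which
they generate. Let $w_j,w_k$ span its two boundary rays. Put $a_n=R\xi$,
with $R>0$ large. Then
\[
 \re\tau_{ln}=-R\re w_l+O(1)>0\qquad(c_l\ne c_n).
\]

Starting from $\sigma$, exchange the entries in positions $(j,n)$,
$(j,k)$, $(j,n)$, and $(k,n)$, successively. This returns to $\sigma$, and
the resulting polygon has vertices
\[
 z_\sigma,\qquad z_\sigma+Rw_j+O(1),\qquad
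 z_\sigma+Rw_k+O(1),\qquad z_\sigma+Rw_k+O(1).
\]
The difference $f(I)-z_\sigma$ does not depend on $R$. Hence the winding
number about $f(I)$ is $\pm1$ for large $R$. Lemma~\ref{lem:trap} gives an
open set of matrices $A$ for which $F_1$ has an interior maximum.
\end{proof}

If $\tr C\ne0$, a scalar shift of this diagonal matrix $A$ makes $f(I)$
positive. Thus $F_2$ has an interior maximum for some normal pair in every
order $n\ge4$.

\section{A nearly Hermitian family}\label{sec:family}

On $\T^3$, define
\begin{equation}\label{eq:g}
 g(v_1,v_2,v_3)=2\re\bigl((1+i)(v_1\bar v_2+v_2\bar v_3+v_3\bar v_1)\bigr)
 =2\sqrt2\sum_{k=1}^3\cos(\pi/4+\phi_k),
\end{equation}
where $\phi_k$ are the arguments of the three products, so that
$\phi_1+\phi_2+\phi_3\in2\pi\mathbb Z$. The equations $\phi_k=-2\pi/3$
define a circle $Z_0$ of critical points. It is a twisted state of a ring
of coupled oscillators, as in \cite{WSG}. Since $\cos(5\pi/12)>0$, the
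Hessian is negative definite transversally to $Z_0$. The value there is
\begin{equation}\label{eq:gap}
 g_0=6\sqrt2\cos(5\pi/12)<3,\qquad\text{whereas}\qquad g(1,1,1)=6.
\end{equation}

Fix $n\ge3$ and $C\in\mathcal G_n$, and put $m=\lfloor n/3\rfloor$.
A unitary similarity of $C$ corresponds to a left translation of $\Un$,
which preserves the metric and Haar measure. We may therefore write
$C=D+iS$, where $D=\diag(d_j)$ has distinct real entries and $S$ is
Hermitian with nonzero off-diagonal entries.

Divide the first $3m$ indices into consecutive triples. Define a Hermitian
matrix $T$ by $s_{kj}t_{jk}=1+i$ whenever $k$ cyclically follows $j$ in a
triple. The diagonal entries and all entries outside the triples are zero.
Put
\[
 \Phi(U)=\tr(DUDU^*),\qquad G(U)=\tr(SUTU^*),\qquad
 f_\delta(U)=\tr\bigl(C^*U(D+i\delta T)U^*\bigr).
\]
With $z_*=\tr(C^*D)$, we have
\begin{equation}\label{eq:fdelta}
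 \re f_\delta=\Phi+\delta G,\qquad
 f_\delta(V)=z_*+\delta G(V)\quad(V\in\T^n).
\end{equation}
On $\T^n$, the function $G$ is the sum of $m$ copies of $g$, one for each
triple. Let $G_*$ be its maximum on $\T^n$.

Near $\T^n$ we use the coordinates $U=Ve^X$, where $V\in\T^n$ and $X$ is
skew-Hermitian with zero diagonal. For $M>0$ and small $\delta>0$, put
\[
 \Sigma(M,\delta)=\{Ve^X:\norm X\le M\delta,\ G(V)\le G_*-3\}.
\]
Implied constants may depend on $C$ and $M$, but not on $\delta$.

\begin{lemma}\label{lem:inside}
Fix $M>0$. For all sufficiently small $\delta>0$ and every continuous
$h:\Un\to\mathbb C$ with $|h-f_\delta|<\delta^2$, the set
$h(\Sigma(M,\delta))$ lies in the interior of $h(\Un)$.
\end{lemma}

\begin{proof}
Let $U\in\Sigma(M,\delta)$, and put $w=h(U)-z_*-\delta G_*$.
The function $\Phi$ is constant and critical on $\T^n$, so
\eqref{eq:fdelta} gives
\begin{equation}\label{eq:w}
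 |w|=O(\delta),\qquad \re w\le-3\delta+O(\delta^2).
\end{equation}

Choose $V_*\in\T^n\cap\SUn$ with $G(V_*)=G_*$; this is possible because
$G$ is invariant under scalar factors. Put $Y=\xi E_{12}-\bar\xi E_{21}$,
where $|\xi|=1$ and $\xi s_{21}>0$. A two by two calculation gives
\[
 f_0(e^{sY}V_*)=z_*+\gamma(s),\qquad
 \gamma(s)=-\alpha\sin^2s+i\kappa\sin2s,
\]
where $\re\alpha=(d_1-d_2)^2>0$ and $\kappa=(d_1-d_2)|s_{21}|\ne0$.
For $|s|\le\pi/2$, the curve $\gamma$ traverses a nondegenerate ellipse
once. This ellipse touches the imaginary axis at zero from the left, so it
encloses a fixed disc $\{\zeta:|\zeta|^2<-c\re\zeta\}$ with $c>0$.
By \eqref{eq:w}, it encloses $w$ for small $\delta$.

Both endpoints of the path $e^{sY}V_*$, $|s|\le\pi/2$, lie in the connected
set $e^{\pi Y/2}(\T^n\cap\SUn)$, on which $f_0$ is constant.
Join them within this set to obtain a loop in $\SUn$.
The function $h-z_*-\delta G_*$ equals
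\[
 \gamma(s)+O(\delta|s|+\delta^2)
\]
on the original path, and $\gamma(\pi/2)+O(\delta)$ on the added path.

The straight homotopy from this curve to the ellipse avoids $w$.
Indeed, for $|s|\le\delta^{2/3}$, all its points have real part
$O(\delta^{4/3})$. At all other parameters, their moduli are at least a
positive multiple of $\delta^{2/3}$. Both alternatives are incompatible
with \eqref{eq:w}. The image of the loop under $h$ therefore has winding
number $\pm1$ about $h(U)$, and Lemma~\ref{lem:loop} applies.
\end{proof}

\section{Trajectories from a random initial point}\label{sec:flow}

Let $\mathcal N$ be the component of $\{g\ge g_0-2\eta\}$ containing $Z_0$.
Fix $\eta>0$ so small that $g\le g_0$ on $\mathcal N$ and that
$\mathcal N$ contains no critical points outside $Z_0$. Put
\[
 \mathcal N'=\{v\in\mathcal N:g(v)>g_0-\eta\}.
\]
This set is open in $\T^3$. Let $p_0>0$ be its Haar measure, and put
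$q=1-p_0/2$. These choices do not depend on $n$ or $C$.
By \eqref{eq:gap}, we have $G(V)\le G_*-3$ whenever some triple of $V$ lies
in $\mathcal N$.

\begin{proposition}\label{prop:flow}
There are a constant $M$ and a compact set $\mathcal B\subseteq\Un$ of Haar
measure at least $1-q^m$ with the following property. Let $\delta>0$ be
sufficiently small, and let $F$ be a smooth function satisfying
\begin{equation}\label{eq:admissible}
 \norm{\nabla(F-\Phi-\delta G)}<\delta^2\quad\text{on }\Un.
\end{equation}
Then $F$ has a local maximum point in $\Sigma(M,\delta)$, and every
trajectory of $\nabla F$ starting in $\mathcal B$ eventually remains in
$\Sigma(M,\delta)$.
\end{proposition}

\begin{proof}
The function $e=\Phi(I)-\Phi(Ve^X)$ depends only on $X$.
By \eqref{eq:diagonal}, its Hessian at $X=0$ is positive definite.
Fix $r>0$ so that $e$ and $\norm{\nabla\Phi}^2$ are both comparable to
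$\norm X^2$ for $\norm X\le r$.

After subtracting a constant from $F$, we have $F(V)=\delta G(V)+O(\delta^2)$
and
\[
 F(Ve^X)=\delta G(V)-e+O(\delta\norm X+\delta^2)
 \le\delta G(V)-e/2+O(\delta^2).
\]
Maximize $F$ over the points with $\norm X\le r$ whose first triple lies in
$\mathcal N$. On the boundary of this set, either $\norm X=r$ or the first
copy of $g$ equals $g_0-2\eta$. For small $\delta$, the maximum is therefore
not on the boundary. At the maximum, $\nabla F=0$ implies
$\norm{\nabla\Phi}=O(\delta)$, and hence $\norm X=O(\delta)$.
This proves the first assertion.

Along a trajectory of $\nabla F$ in $\norm X\le r$,
\[
 \dot e=-\norm{\nabla\Phi}^2+O(\delta\norm{\nabla\Phi})
 \le-ce+O(\delta^2)
\]
for some $c>0$. Let $e_0>0$ be a small constant, and suppose that
$e(t_0)<e_0$. For small $\delta$, the trajectory stays in the coordinate
neighborhood, and
\begin{equation}\label{eq:decay}
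 e(t)\le e_0\exp(-c(t-t_0))+O(\delta^2)\qquad(t\ge t_0).
\end{equation}
The coordinates $V$ and $X$ are orthogonal at $X=0$, so the mixed
coefficients of the inverse metric are $O(\norm X)$. Since $\Phi$ is
independent of $V$, the $V$-component of $\nabla\Phi$ is $O(\norm X^2)$.
Consequently
\[
 \dot V=\delta\nabla(G|_{\T^n})(V)+O(e+\delta^2).
\]
The copies of $g$ depend on disjoint coordinates. Each triple $v(t)$ of
$V(t)$ thus satisfies
\begin{equation}\label{eq:triple}
 \frac d{dt}g(v)=\delta\norm{\nabla g(v)}^2+O(e+\delta^2).
\end{equation}

Suppose that $v(t_0)\in\mathcal N'$. To leave $\mathcal N$, the triple must
spend a time interval in the compact set $\mathcal N\setminus\mathcal N'$
during which $g$ decreases by $\eta$. On that set $\norm{\nabla g}$ is
bounded below. For small $\delta$, equations \eqref{eq:decay} and
\eqref{eq:triple} give
\[
 \frac d{dt}g(v)\ge-c'e_0\exp(-c(t-t_0))
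\]
there, with $c'$ independent of $e_0$ and $\delta$. The total decrease is
at most $c'e_0/c$. Fix $e_0$ so that this is less than $\eta$.
The triple then remains in $\mathcal N$, and \eqref{eq:decay} shows that
the trajectory eventually remains in $\Sigma(M,\delta)$ for a fixed $M$.

Let $\mathcal O$ be the open set of points with $\norm X<r$, $e<e_0$, and
at least one triple in $\mathcal N'$. It remains to find initial points
which reach $\mathcal O$. The critical set of $\Phi$ consists of the $n!$
cosets of monomial matrices. By \eqref{eq:diagonal}, each coset is
transversally nondegenerate, and only $\T^n$ consists of local maxima.
The stable manifolds of the other cosets have measure zero, so almost
every trajectory of $\nabla\Phi$ converges to $\T^n$; see also \cite{B}.
This flow commutes with left multiplication by $\T^n$. Its limit from a
Haar-distributed point is therefore uniform on $\T^n$, and belongs to
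$\mathcal O$ with probability
\[
 1-(1-p_0)^m>1-q^m.
\]
By Fatou's lemma and inner regularity, there are a time $t_0$ and a compact
set $\mathcal B$ of measure at least $1-q^m$ which this flow sends into
$\mathcal O$ at time $t_0$. Continuous dependence on the vector field gives
the same inclusion for $\nabla F$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $M$ from Proposition~\ref{prop:flow}, and fix $\delta$ small enough
for that proposition and Lemma~\ref{lem:inside}. For $R>0$, put
\[
 A=D+i\delta T+\frac R{\tr C^*}I.
\]
Then $f=R+f_\delta$, and
\[
 F_1=R+\Phi+\delta G,\qquad
 \frac{F_2}{2R}=\frac R2+\Phi+\delta G+\frac{|f_\delta|^2}{2R}.
\]
For large $R$, both functions satisfy \eqref{eq:admissible}. With $R$
fixed, these strict inequalities and $|f-R-f_\delta|<\delta^2$ hold for all
pairs in a neighborhood of $(C,A)$. Division by $2R$ changes only the
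speed of the second flow. Since $\Sigma(M,\delta)$ is closed,
Proposition~\ref{prop:flow} and Lemma~\ref{lem:inside}, applied to $h=f-R$,
prove both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:low} gives the first condition for $n\le2$, and the
first implies the second. For $n\ge3$, every dense set of pairs meets the
open set in Theorem~\ref{thm:generic}.
\end{proof}

\section{Local maxima for normal pairs}\label{sec:normal}

We test the second variation on commutators of the Hermitian parts.
This is a matrix analogue of the variations formed from curvature in
Bourguignon and Lawson~\cite{BL}.

\begin{lemma}\label{lem:null}
Let $C$ and $B=UAU^*$ be normal, and let $U$ be a local maximum point of
$F_1$. Then
\[
 \mathcal L[C_1,B_2]=\mathcal L[C_2,B_1]=0.
\]
\end{lemma}

\begin{proof}
Put $\Omega_{ab}=[C_a,B_b]$. These matrices are skew-Hermitian, and
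$\Omega_{11}+\Omega_{22}=0$ by \eqref{eq:critical}. Normality means
$[C_1,C_2]=[B_1,B_2]=0$. The Jacobi identity therefore gives
\[
 [C_a,\Omega_{bc}]=[C_b,\Omega_{ac}],\qquad
 [B_a,\Omega_{bc}]=[B_c,\Omega_{ba}].
\]
It follows that
\[
 \mathcal L\Omega_{bc}=\sum_a[C_a,[B_c,\Omega_{ba}]]
 =\sum_a[\Omega_{ac},\Omega_{ba}]
  +\Bigl[B_c,\Bigl[C_b,\sum_a\Omega_{aa}\Bigr]\Bigr].
\]
The last term vanishes, so
\[
 \mathcal L\Omega_{12}=2[\Omega_{12},\Omega_{11}],\qquad
 \mathcal L\Omega_{21}=2[\Omega_{11},\Omega_{21}].
\]
Cyclicity of the trace now gives
$\ip{\Omega_{12}}{\mathcal L\Omega_{12}}
=\ip{\Omega_{21}}{\mathcal L\Omega_{21}}=0$.
Since $\mathcal L\succeq0$, both matrices lie in its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Multiply $A$ by a number of modulus one so that $z>0$. Then $U$ is a local
maximum point of $F_1$. Take $X=\Omega_{12}-\Omega_{21}$.
By \eqref{eq:parts}, the derivative of $\im f(e^{tX}U)$ at zero is
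$\norm X^2$. Equation~\eqref{eq:variation} and Lemma~\ref{lem:null} give
\[
 0\ge\frac{d^2}{dt^2}F_2(e^{tX}U)\Big|_{t=0}
 =-2z\ip X{\mathcal LX}+2\norm X^4=2\norm X^4.
\]
Thus $X=0$, and
\[
 [C^*,B]=\Omega_{11}+\Omega_{22}+i(\Omega_{12}-\Omega_{21})=0.
\]
The commuting normal matrices $C^*$ and $B$ have a common orthonormal
eigenbasis. In this basis, \eqref{eq:diagonal} gives \eqref{eq:monotone}.

Interior maxima for $n\ge4$ were constructed in Section~\ref{sec:integer},
and Proposition~\ref{prop:low} handles $n\le2$. Let $n=3$, and replace $A$
by $B$. Scalar shifts translate the range and leave the numbers
$\tau_{jk}$ unchanged. We may thus assume $c_3=b_3=0$ and
$\re\tau_{jk}\ge0$. Put $\gamma_{jk}=\re(\bar c_jb_k)$ for $j,k\le2$. Then
\[
 \gamma_{11},\gamma_{22}\ge0,\qquad
 \gamma_{12}+\gamma_{21}\le\gamma_{11}+\gamma_{22}=\re z_{\mathrm{id}}.
\]
No transposition increases $\re z_\sigma$, and the two cycles of length
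three have real parts $\gamma_{12}$ and $\gamma_{21}$.
If $\gamma_{12}\gamma_{21}\ge0$, neither exceeds $\re z_{\mathrm{id}}$.

Otherwise $\det(\gamma_{jk})>0$. The real linear map of the plane sending
$c_1,c_2$ to $b_1,b_2$ then exists and has positive determinant.
Write its polar decomposition as $e^{i\theta}P$, with $P$ positive definite.
The Cauchy--Schwarz inequality gives
\[
 \re(e^{-i\theta}z_\sigma)=\sum_jc_j\cdot Pc_{\sigma(j)}
 \le\sum_jc_j\cdot Pc_j=\re(e^{-i\theta}z_{\mathrm{id}}).
\]
In both cases \eqref{eq:birkhoff} puts $z_{\mathrm{id}}$ on a supporting
line of the range.
\end{proof}

\section{Maxima near the center}\label{sec:depth}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
If $f(U)=0$, then $f\equiv0$ and $\rho=0$. Otherwise rotate $A$ so that
$z=f(U)>0$. Then \eqref{eq:critical} holds, and
\begin{equation}\label{eq:Lexpanded}
 \mathcal LX=\sum_a(C_aB_aX+XB_aC_a)-\sum_a(C_aXB_a+B_aXC_a).
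\end{equation}
The matrices $C_a,B_a$ have trace zero. The trace of $\mathcal L$, as an
operator on all complex matrices, is therefore $2nz$. Since
$\mathcal L\succeq0$, its Hilbert--Schmidt norm is at most $2nz$.

The inner product of the operators $X\mapsto PXQ$ and $X\mapsto P'XQ'$ is
$\ip P{P'}\ip Q{Q'}$. Hence the two sums in \eqref{eq:Lexpanded} are
orthogonal, and
\[
 4n^2z^2\ge2\sum_{a,b}\ip{C_a}{C_b}\ip{B_a}{B_b}
 +2\sum_{a,b}\tr(C_aB_b)\tr(C_bB_a).
\]
The last sum is nonnegative, because $\im z=0$ means
$\tr(C_1B_2)=\tr(C_2B_1)$. The first sum is the squared Hilbert--Schmidt
norm of the operator
\[
 \mathcal RY=\ip{C_1}YB_1+\ip{C_2}YB_2.
\]
This operator has rank at most two, so its trace norm is at most $2nz$.
For $V\in\Un$, the number $F_1(VU)$ is the trace of $\mathcal R$ followed by
the isometry $Y\mapsto VYV^*$. Thus $\rho\le\max F_1\le2nz$.

For the example, put $\varepsilon=1/(4n)$ and
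\[
 C=\diag(1,i,1,-i,0,\ldots,0),\qquad
 A=\varepsilon C+\diag(i,-1,-i,-1,0,\ldots,0).
\]
The difference $\re\tau_{jk}-\varepsilon|c_j-c_k|^2$ equals $2$ for the
pairs $14$ and $23$, and zero for all other pairs. Also $f(I)=4\varepsilon$.

Fix $k\le4$. Choose $U$ to send the $k$th coordinate vector to an arbitrary
unit vector supported on the first four coordinates, and the other three
of the first four coordinate vectors into $\ker C$. This shows that the
range contains $a_k\conv\{1,i,-i\}$. Since $|a_k|\ge1$, it contains the
half-disc of radius $1/\sqrt2$ with axis $a_k$.
The arguments of $a_1,\ldots,a_4$ are $\pm\theta$ and
$\pm(\theta+\pi/2)$, where $\theta=\arg(\varepsilon+i)$.
These four half-discs cover the disc $|z|\le1/\sqrt2$.

Now replace $C$ and $A$ by their traceless parts. This adds
$4(1-\varepsilon)/n$ to $f$, so $0<f(I)\le5/n$. Lemma~\ref{lem:trap} makes
$I$ a local maximum point of $F_2$. For $n\ge20$, the new range contains
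the centered disc of radius $1/\sqrt2-4/n>1/2$.
\end{proof}

\section{Circular ranges and graph colorings}\label{sec:disc}

Let $N\ge3$, and let $S,T$ be Hermitian matrices of order $N$ with zero
diagonals and entries of modulus at most two. Put
$\Delta=\diag(1,\ldots,N)$ and, for $K>0$,
\begin{equation}\label{eq:shift}
 J=\begin{pmatrix}0&\Delta&0\\0&0&I\\0&0&0\end{pmatrix},\qquad
 C=KJ+E_{23}\otimes S,\qquad A=KJ+E_{23}\otimes T.
\end{equation}
Then $C^3=A^3=0$. For $|\zeta|=1$ and
$R_\zeta=\diag(\zeta,1,\bar\zeta)\otimes I_N$, we have
\begin{equation}\label{eq:rotation}
 f(UR_\zeta)=\zeta f(U).
\end{equation}
Apply Lemma~\ref{lem:loop} to this loop through a maximizer of $|f|$ of
determinant one. It shows that the range is the disc centered at zero of
radius $\max F_1$.

For $V\in\T^N$, write $\widehat V=I_3\otimes V$ and $G(V)=\tr(SVTV^*)$.
Then
\begin{equation}\label{eq:ontorus}
 f(\widehat V)=K^2\norm J^2+G(V).
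\end{equation}

\begin{lemma}\label{lem:penalty}
There is an absolute positive integer $c$ with the following property.
Let $p=N^c$ and $K\ge p$. For $U\in\mathrm U(3N)$, let $V\in\T^N$ minimize
$d=\norm{U-\widehat V}$. Then
\begin{equation}\label{eq:penalty}
 F_1(U)\le K^2\norm J^2+G(V)+pd-\frac{K^2d^2}p.
\end{equation}
\end{lemma}

\begin{proof}
After a permutation of coordinates, $J$ is the direct sum of the matrices
$xE_{12}+E_{23}$, $1\le x\le N$. Each has a single Jordan block and hence
no proper reducing subspace, and their norms are distinct.
By Schur's lemma, the kernel of
\[
 Y\longmapsto([Y,J],[Y,J^*])
\]
consists of the matrices $I_3\otimes Y'$ with $Y'$ diagonal. This map acts
on each three by three block of $Y$ by an integer matrix of fixed size,
with entries $O(N)$. The product of the squared nonzero singular values of
such a matrix is a positive integer. Each nonzero singular value is
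therefore at least $N^{-O(1)}$.

For unitary $U$ we have $\norm{[U,J^*]}=\norm{[U,J]}$. The orthogonal
projection $Y$ of $U$ onto the kernel thus satisfies
$\norm{U-Y}\le N^{O(1)}\norm{[U,J]}$. A unitary polar factor of $Y$ is a
nearest unitary matrix to $Y$, and can be chosen in $I_3\otimes\T^N$.
Hence
\begin{equation}\label{eq:distance}
 d\le2\norm{U-Y}\le N^{O(1)}\norm{[U,J]}.
\end{equation}

Put $\widetilde S=E_{23}\otimes S$ and $\widetilde T=E_{23}\otimes T$.
Expansion gives
\[
 F_1(U)=K^2\norm J^2-\frac{K^2}2\norm{[U,J]}^2+Kh(U)
 +\re\ip{\widetilde S}{U\widetilde TU^*},
\]
where $h(U)=\re\ip{\widetilde S}{UJU^*}+\re\ip J{U\widetilde TU^*}$.
The last term of the expansion is $G(V)+O(N^{O(1)}d)$.
The function $h$ vanishes at $\widehat V$, since $\tr S=\tr T=0$.
Its differential also vanishes there. Indeed, for Hermitian $H$, the matrix
\[
 [J,(E_{23}\otimes H)^*]=(E_{22}-E_{33})\otimes H
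\]
is Hermitian, so $\re\ip{E_{23}\otimes H}{[X,J]}=0$ for every
skew-Hermitian $X$. Apply this with $H=S$ and $H=VTV^*$.
Taylor's formula along a shortest geodesic, whose length is at most
$\pi d/2$, gives $|h(U)|\le N^{O(1)}d^2$. Together with
\eqref{eq:distance}, these bounds prove \eqref{eq:penalty} for a
sufficiently large $c$.
\end{proof}

Maximizing a Hermitian form over a torus is known to be NP-hard; see Zhang
and Huang~\cite{ZH}. We include a reduction from graph coloring because we
need an inverse polynomial gap.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
First take $N=3$, let all off-diagonal entries of $S$ equal one, and put
$t_{12}=t_{23}=t_{31}=1+i$. Then $G$ is the function $g$ in \eqref{eq:g}.
Choose a compact neighborhood $\mathcal K$ of $I_3\otimes Z_0$ in
$\mathrm U(9)$ such that $g(V)<g_0$ whenever $\widehat V\in\mathcal K$ and
$V\notin Z_0$. Let $U_K$ maximize $F_1$ on $\mathcal K$, with corresponding
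$V_K,d_K$. Equations \eqref{eq:ontorus} and \eqref{eq:penalty} give
\[
 g_0\le F_1(U_K)-K^2\norm J^2\le g(V_K)+pd_K-K^2d_K^2/p.
\]
As $K\to\infty$, we obtain $d_K\to0$, and every limit point of $U_K$ lies
in $I_3\otimes Z_0$. For large $K$, the matrix $U_K$ is therefore a local
maximum point of $F_1$, and
\[
 0<F_1(U_K)<K^2\norm J^2+6=F_1(I).
\]
By \eqref{eq:rotation}, $f(U_K)$ is real, so it is interior to the disc.
For $U$ near $U_K$, the same identity gives $|f(U)|=F_1(UR_\zeta)$ with
$\zeta$ near one. Thus $U_K$ is also a local maximum point of $F_2$.

Deciding whether a graph is $3$-colorable is NP-complete~\cite{GJS}.
Given a graph with $\ell\ge2$ edges, use one index for each vertex and one
for each edge, and let $N$ be the number of indices. For $V\in\T^N$, put
\[
 Q(V)=\sum_{e=\{j,k\}}|v_j+v_k+v_e|^2.
\]
Let $S$ be the adjacency matrix of the union of the triangles $\{j,k,e\}$,
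and put $T=-S$. Then $G=3\ell-Q$.
A proper coloring by cube roots of unity gives $Q=0$, on assigning the
third root to each edge.

Conversely, suppose that $Q(V)\le N^{-2}$. For an edge $\{j,k\}$, let
$\phi_{jk}\in[-\pi,\pi]$ be the argument of $v_j\bar v_k$. Then
\[
 |2\cos(\phi_{jk}/2)-1|\le1/N\le1/4.
\]
The mean value theorem gives $|\phi_{jk}-2\pi s_{jk}/3|\le2/N$ for signs
$s_{jk}=-s_{kj}\in\{1,-1\}$. Around a simple cycle, the arguments sum to a
multiple of $2\pi$, and the total error is at most $2<2\pi/3$.
The signs therefore sum to zero modulo three. They are the differences of
a function from the vertices to $\mathbb Z/3\mathbb Z$, which is a proper
coloring.

Take $K=p^2N$ in \eqref{eq:shift}. The last two terms of
\eqref{eq:penalty} have sum at most $p^3/(4K^2)\le1/(4N^2)$.
With $r_0=K^2\norm J^2+3\ell$, the radius is consequently at least $r_0$ if
the graph is $3$-colorable, and at most $r_0-3/(4N^2)$ otherwise.
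Multiplying $A$ by $4N^2$ makes this gap equal to three. The entries are
integers bounded by a polynomial in $N$. An approximation of the radius
within one decides between the two cases, and the modulus of any point
within distance one of the boundary is such an approximation.
\end{proof}

\end{document}
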